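\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The connectedness principle without the MMP]{On the connectedness principle for anti-nef pairs, without the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacon and Han conjectured that if $-(K_X+\Delta)$ is nef over a base, then the non-klt locus of $(X,\Delta)$ meets a connected fiber in at most two connected components. They proved this, and described the disconnected case, in dimension at most four or assuming termination of flips. Birkar and Filipazzi--Svaldi later removed these assumptions. We give a short unconditional proof which rests on resolution of singularities and Kawamata--Viehweg vanishing, and makes no use of the minimal model program.
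\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and has characteristic zero.

Consider a log pair $(X,\Delta)$ and a proper morphism $\pi:X\to S$. If $-(K_X+\Delta)$ is nef and big over $S$, the connectedness lemma of Shokurov and Koll\'ar \cite{Sho92}, \cite[Theorem 17.4]{Kol92} says that the non-klt locus $\Nklt(X,\Delta)$ meets each connected fiber of $\pi$ in a connected set. The pair $(\Pp^1,0+\infty)$ shows that bigness cannot be dropped. Hacon and Han \cite{HH19} conjectured that nefness alone allows at most two components.

The surface case is in \cite{Pro01}. For numerically trivial $K_X+\Delta$, see Fujino \cite{Fuj00}, Koll\'ar--Kov\'acs \cite{KK10} and \cite[Proposition 4.37]{Kol13}. Hacon and Han proved their conjecture when $\dim X\le4$, and in general assuming that klt flips terminate \cite[Theorem 1.2]{HH19}. Unconditional proofs, for projective morphisms and also for generalized pairs, were found independently by Birkar \cite{Bir24} and Filipazzi--Svaldi \cite{FS23}. Das \cite{Das26} has recently carried Birkar's approach over to K\"ahler spaces.

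These unconditional proofs pass to a dlt model and run a minimal model program (MMP) to reach a Mori fiber space, so they depend on \cite{BCHM} or its analytic counterparts. They also need a separate argument when the non-klt locus does not dominate the base; in \cite{FS23} this uses a canonical bundle formula for generalized pairs. We prove the theorem with none of these tools.

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a log pair and $\pi:X\to S$ a proper morphism with $-(K_X+\Delta)$ nef over $S$. Let $s\in S$ be a point, not necessarily closed, such that $X_s$ is connected and $X_s\cap\Nklt(X,\Delta)$ is disconnected. Then:
\begin{enumerate}
\item $X_s\cap\Nklt(X,\Delta)$ has exactly two connected components.
\item Over a neighborhood of $s$, the pair $(X,\Delta)$ is lc, it has at most two lc places, and each of its dlt models is plt. In particular, if $(X,\Delta)$ is dlt, then it is plt near $X_s$.
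\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{HH19} with no hypothesis on flips or on the dimension, and with one necessary correction. The preprint of \cite{HH19} states that $(X,\Delta)$ itself is always plt near $X_s$, but its argument gives this only for a dlt model. The following example from \cite{Bir24} shows that no more is true (see also the introduction of \cite{FS23}). On $\Pp^2$, take four lines $\ell_1,\dots,\ell_4$ through a point $x$ and a line $\ell$ missing $x$, and let $\Delta=\ell+\frac12\sum\ell_i$. Then $K_{\Pp^2}+\Delta\equiv0$ and the non-klt locus is $\ell\sqcup\{x\}$, but the blow-up of $x$ has discrepancy $-1$.

We deduce Theorem \ref{thm:main} from a statement on a log resolution, Theorem \ref{thm:strong}. The idea is as follows. Let $P$ and $Q$ be prime divisors in different connected components of the non-klt locus of the resolution. Among the sections of an ample divisor with a given restriction to $P$, take one that vanishes to the highest order along $Q$. If a section of any multiple of the divisor did proportionally better, the vanishing theorem would give a rational function equal to $1$ on $P$ and to $0$ on $Q$, and multiplying by it would improve our section. So every section can be replaced, without changing it on $P$, by one that attains the asymptotic maximum along $Q$. The ratios of these extremal sections form a field which depends only on $Q$ and restricts isomorphically onto $k(P)$. This leaves room for only one $P$.

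The same field gives the ruling that earlier proofs obtain from a Mori fiber space.

\begin{corollary}\label{cor:link}
In the situation of Theorem \ref{thm:main}, there is an \'etale neighborhood $(S',s')\to(S,s)$ with $k(s')=k(s)$, and a smooth variety $Z$ projective over $S'$, with the following property. The connected component of $(X,\Delta)\times_SS'$ containing the fiber over $s'$ is birational over $S'$ to the standard $\Pp^1$-link $(Z\times\Pp^1,Z\times\{0,\infty\})$. The map takes the lc places to the two sections and is crepant over the generic point of $Z$.
\end{corollary}

This is the form of the ruling given in \cite{Bir24}. We do not construct a standard $\Pp^1$-link that is crepant everywhere, as the MMP does in \cite[Theorem 3.1]{HH19} and \cite{FS23}. That refinement is not part of \cite[Theorem 1.2]{HH19}.

Several ingredients are borrowed. The \'etale localization is that of \cite[Proposition 4.37]{Kol13}. Lemma \ref{lem:separate} is the classical proof of the connectedness lemma, applied to a non-effective perturbation of the boundary. Feeding a section back into the boundary to get a better one is familiar from the extension theorems of \cite{Siu98,HM06}. What appears to be new is the extremal argument of Section \ref{sec:strong}.

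\section{Preliminaries}

\subsection{Notation and conventions}
Our terminology for singularities is that of \cite{KM98}. Varieties are irreducible, and base schemes are of finite type over $k$. A log pair $(X,\Delta)$ consists of a normal variety and an $\Rr$-divisor $\Delta\ge0$ with $K_X+\Delta$ $\Rr$-Cartier; the coefficients of $\Delta$ may exceed $1$. An lc place is a prime divisor over $X$ with discrepancy $-1$. A dlt model is a dlt pair with a crepant proper birational morphism to $(X,\Delta)$. We never use the existence of such models.

The coefficient of a prime divisor $D$ in an $\Rr$-divisor $\Gamma$ is $\mult_D\Gamma$. We write $\Gamma^{\ge1}$ and $\Gamma^{<0}$ for the parts of $\Gamma$ with coefficients in the indicated range. If $\phi$ is a rational function with $\ord_D\phi\ge0$, then $\phi|_D$ is its residue in $k(D)$. We abbreviate simple normal crossing to snc.

\subsection{Separating two components}
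We use the relative Kawamata--Viehweg theorem in the following form.

\begin{theorem}[{see \cite[Section 3.2]{Fuj17}}]\label{thm:KV}
Let $W$ be a smooth variety, projective over an affine scheme $S$. Let $\Theta$ be an $\Rr$-divisor with snc support such that $-(K_W+\Theta)$ is nef and big over $S$. Then $H^1(W,\Oo_W(-\lfloor\Theta\rfloor))=0$.
\end{theorem}

It enters only through the next lemma.

\begin{lemma}\label{lem:separate}
Let $Y$ be a smooth variety, projective over an affine scheme $S$, and let $\Gamma$ be an $\Rr$-divisor with snc support such that $-(K_Y+\Gamma)$ is nef over $S$. Put $N=\Supp\Gamma^{\ge1}$ and $E=\Supp\Gamma^{<0}$, and let $P,Q$ be prime divisors in different connected components of $N$. Let $B$ be an ample $\Qq$-divisor, not necessarily effective, such that $P$ and $Q$ have coefficient at least $1$ in $\Gamma-\epsilon B$ for all small $\epsilon>0$. Then there is $\psi\in k(Y)$ such that
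\begin{enumerate}
\item $\psi|_P=1$ and $\psi|_Q=0$;
\item if a prime divisor $D\not\subset E$ is a pole of $\psi$, then it is a simple pole, $\mult_DB>0$, and $D\not\subset N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a log resolution $\mu:W\to Y$ of $\Supp\Gamma\cup\Supp B$. Write $K_W+\Gamma_W=\mu^*(K_Y+\Gamma)$ and $\Theta=\Gamma_W-\epsilon\mu^*B$, so that $-(K_W+\Theta)$ is nef and big over $S$. Write $\lfloor\Theta\rfloor=M-F$, with $M,F\ge0$ having no common component.

Choose $\epsilon$ so small that the coefficients of $\epsilon B$ are less than $1$, that $M$ contains the strict transforms of $P$ and $Q$, and that $\Supp M\subset\Supp\Gamma_W^{\ge1}$. Outside $N$ the snc divisor $\Gamma$ has coefficients less than $1$, so $\Gamma_W^{\ge1}$ maps into $N$. Hence $M=M_1+M_0$ with disjoint supports, where $M_1$ is the part over the connected component of $N$ containing $P$. By Theorem \ref{thm:KV}, $H^1(W,\Oo_W(F-M))=0$, so
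$$H^0(W,\Oo_W(F))\longrightarrow H^0(M_1,\Oo_{M_1}(F))\oplus H^0(M_0,\Oo_{M_0}(F))$$
is surjective. Let $\psi$ be a lift of $(1,0)$, where $1$ is the image of the constant function. Neither $P$ nor $Q$ occurs in $F$, so (1) holds.

For (2), put $\gamma=\mult_D\Gamma\ge0$ and $b=\mult_DB$. Then
$$\ord_D\psi\ge\min\{0,\lfloor\gamma-\epsilon b\rfloor\}\ge-1,$$
and a pole requires $0\le\gamma<\epsilon b<1$.
\end{proof}

\subsection{Working near a fiber}
The next lemma guarantees that a certain maximum exists. When $S$ is a point it is obvious, since the space of sections is finite dimensional.

\begin{lemma}\label{lem:bound}
Let $Y$ be a smooth variety, proper over $S=\Spec R$, and let $P,Q$ be prime divisors meeting a connected fiber $Y_s$. Let $\Ll$ be a line bundle and $0\ne\sigma\in H^0(P,\Ll|_P)$. Then the sections of $\Ll$ that restrict to $\sigma$ have bounded order of vanishing along $Q$.
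\end{lemma}

\begin{proof}
Let $(\hat R,\mm)$ be the completion of $\Oo_{S,s}$ and let $\hat Y=Y\times_S\Spec\hat R$. This scheme is regular, because $Y$ is smooth and $R$ is excellent. It is connected, because it is proper over $\hat R$ with connected closed fiber. So it is integral. The finite $\hat R$-modules
$$M_j=H^0(Y,\Ll(-jQ))\otimes_R\hat R=H^0(\hat Y,\Ll(-jQ)|_{\hat Y})$$
therefore have zero intersection, by Krull's theorem at a point of $Q\cap Y_s$.

Chevalley's lemma \cite{Che43} now says that for each $l$ we have $M_j\subset\mm^lM_0$ for $j\gg0$. We recall the reason. The images of the $M_j$ in the finite length module $M_0/\mm^lM_0$ stabilize to some $I_l$. The maps $I_{l+1}\to I_l$ are surjective, and $\varprojlim I_l\subset\bigcap M_j=0$ because $M_0$ is complete and each $M_j$ is closed. Thus every $I_l$ is zero.

Pick $y\in P\cap Y_s$, and $l$ such that $\sigma$ is nonzero in $\Ll\otimes\Oo_{P,y}/\mm_y^l$. The map from $H^0(Y,\Ll)$ to this module factors through $M_0/\mm^lM_0$. So for $j\gg0$ no section of $\Ll(-jQ)$ restricts to $\sigma$.
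\end{proof}

We also need a standard way of spreading out the connected components of a fiber.

\begin{lemma}\label{lem:etale}
Let $N\to S$ be proper and let $s\in S$. There is an affine \'etale neighborhood $(S',s')\to(S,s)$ with $k(s')=k(s)$ such that the fiber over $s'$ meets every irreducible component of $N\times_SS'$, and meets every connected component in a connected set.
\end{lemma}

\begin{proof}
Let $N\to\bar N\to S$ be the Stein factorization. A finite algebra over the henselization of $\Oo_{S,s}$ is a product of local rings \cite[18.5]{EGA}. So over some \'etale neighborhood with the same residue field, $\bar N$ is a disjoint union of pieces each having at most one point over $s'$. Now shrink $S'$ to avoid the images of those irreducible components of $N\times_SS'$ that miss the fiber.
\end{proof}

\section{A connectedness theorem on a log resolution}\label{sec:strong}

This section contains the main argument. Only part (1) below is needed for Theorem \ref{thm:main}.

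\begin{theorem}\label{thm:strong}
Let $X$ be a normal variety, proper over $S=\Spec R$. Let $f:Y\to X$ be a birational morphism from a smooth variety projective over $S$. Let $\Gamma$ be an $\Rr$-divisor on $Y$ with snc support such that $f_*\Gamma\ge0$ and $-(K_Y+\Gamma)$ is nef over $S$. Suppose that $N=\Supp\Gamma^{\ge1}$ is disconnected, and that some connected fiber $Y_s$ meets every irreducible component of $N$. Then:
\begin{enumerate}
\item $\Gamma^{\ge1}=P+Q$ for two disjoint prime divisors $P$ and $Q$.
\item There are a log resolution $\mu:W\to Y$ and an $S$-morphism $W\to P$ such that, with $K_W+\Gamma_W=\mu^*(K_Y+\Gamma)$, the generic fiber of $(W,\Gamma_W)\to P$ is $(\Pp^1_{k(P)},0+\infty)$. Its two marked points are given by $P$ and $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=\dim Y$, and let $E$ be the reduced divisor $\Supp\Gamma^{<0}$, which is $f$-exceptional. Choose a very ample divisor $H\ge0$ containing no component of $N$, such that $\Oo_Y(H-D)$ is globally generated for each prime divisor $D\subset N$. For $m\ge1$ put
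$$L_m=H^0(Y\setminus E,\Oo_Y(mH))\subset k(Y).$$
Elements of $L_m$ have no poles along the components of $N$. Since $E$ is exceptional, $L_1$ lies in the finite $R$-module $H^0(X,\Oo_X(f_*H))$. Hence $L_1=H^0(Y,\Oo_Y(H+aE))$ for some $a\ge0$.

Fix any prime divisor $Q\subset N$, and set
$$T=\sup\Big\{\frac{\ord_Q\tau}{m}\ \Big|\ m\ge1,\ 0\ne\tau\in L_m\Big\}\in[0,\infty].$$
Call a prime divisor $P\subset N$ \emph{opposite} if it does not lie in the connected component of $N$ containing $Q$. By hypothesis there is at least one.

\medskip
\noindent\textbf{Step 1.} \emph{We have $\mult_Q\Gamma=1$ and $T<\infty$. If $P$ is opposite and $h\in H^0(Y,\Oo_Y(H))$ satisfies $h|_P\ne0$, then there is $\phi\in L_1$ with $\ord_Q\phi=T$ and}
\begin{equation}\label{eq:lift}
\phi|_P=h|_P,\qquad \ord_D\phi\ge\ord_Dh\ \text{ for every prime divisor }D\subset N.
\end{equation}
We call such a $\phi$ an \emph{extremal lift of $h$ from $P$}.

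The function $h$ itself satisfies \eqref{eq:lift}. By Lemma \ref{lem:bound} applied to $\Oo_Y(H+aE)$, we can choose $\phi\in L_1$ satisfying \eqref{eq:lift} with $t=\ord_Q\phi$ maximal. Clearly $t\le T$. The divisor $G=H+\ddiv\phi$ is ample, integral and effective outside $E$, with $\mult_PG=0$ and $\mult_QG=t$.

Suppose that $\mult_Q\Gamma>1$ or $t<T$. We define a divisor $B$ in each case.
\begin{itemize}
\item If $\mult_Q\Gamma>1$, let $B=G$.
\item If $t<T$, pick $0\ne\tau\in L_m$ with $\ord_Q\tau>mt$. The divisor $G'=H+\frac1m\ddiv\tau$ is effective outside $E$, and $\mult_QG'>t$. Let $B=G-\lambda G'$, where $\lambda\in(0,1)$ is rational and so close to $1$ that $\mult_QB\le0$. Note that $B\sim_\Qq(1-\lambda)H$.
\end{itemize}
In both cases $B$ is ample and $B\le G$ outside $E$; in particular $\mult_PB\le0$. So in both cases $P$ and $Q$ have coefficient at least $1$ in $\Gamma-\epsilon B$ for small $\epsilon>0$. Let $\psi$ be the function given by Lemma \ref{lem:separate}.

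Outside $E$, the poles of $\psi$ are simple and are components of $G$, so $\psi\phi\in L_1$. Since $\psi|_P=1$ and no component of $N$ is a pole of $\psi$, the product $\psi\phi$ satisfies \eqref{eq:lift}. But $\ord_Q(\psi\phi)>t$, contrary to the choice of $\phi$. Thus $\mult_Q\Gamma=1$ and $t=T$.

\medskip
Now let $V=\{\phi\in L_1\mid\ord_Q\phi\ge T\}$, an $R$-submodule of $L_1$. Let $V^m\subset L_m$ be the span of the products of $m$ elements of $V$. Then
$$K=\{\alpha/\beta\mid m\ge1,\ \alpha,\beta\in V^m,\ \beta\ne0\}$$
is a subfield of $k(Y)$ containing the image of $R$. Its definition does not involve any opposite divisor.

\medskip
\noindent\textbf{Step 2.} \emph{The valuation $\ord_Q$ is trivial on $K$. For every opposite $P$, the valuation $\ord_P$ is also trivial on $K$, and restriction gives an isomorphism $K\to k(P)$.}

A nonzero element of $V^m$ has order at least $mT$ along $Q$, hence exactly $mT$ by the definition of $T$. So $\ord_Q$ is trivial on $K$. It follows that $K$ embeds in $k(Q)$, and $\trdeg_kK\le n-1$.

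Choose $h_0,\dots,h_r\in H^0(Y,\Oo_Y(H))$, nonzero on $P$, which embed $P$ as a locally closed subvariety of $\Pp^r_k$. Let $\phi_0,\dots,\phi_r\in V$ be extremal lifts of them from $P$. The elements $\phi_i/\phi_0$ of $K$ restrict to generators of $k(P)$. Choose $x_1,\dots,x_{n-1}$ among them that restrict to a transcendence basis. A nonzero polynomial in the $x_i$ has nonzero restriction to $P$. So the $x_i$ are algebraically independent, and $\ord_P$ is trivial on $k(x_1,\dots,x_{n-1})$. The field $K$ is algebraic over this subfield, so $\ord_P$ is trivial on $K$ as well. Restriction is therefore a homomorphism of fields $K\to k(P)$, and its image contains generators of $k(P)$.

\medskip
\noindent\textbf{Step 3.} \emph{Proof of} (1).

Suppose that $P\ne P'$ are both opposite. By the choice of $H$ there is $h\in H^0(Y,\Oo_Y(H-P'))$ with $h|_P\ne0$. Let $\phi$ be an extremal lift of $h$ from $P$, and $\phi'$ an extremal lift of $1$ from $P'$. By \eqref{eq:lift}, $\ord_{P'}\phi>0=\ord_{P'}\phi'$. Since $\phi/\phi'\in K^*$, this contradicts Step 2 for $P'$.

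So there is exactly one opposite divisor. As $Q$ was arbitrary, the complement in $N$ of any connected component is irreducible. Hence $N$ is a disjoint union of two prime divisors, and both have coefficient $1$ by Step 1.

\medskip
\noindent\textbf{Step 4.} \emph{Proof of} (2).

The inclusion of $R$-algebras $k(P)\simeq K\subset k(Y)$ defines a dominant rational map $Y\dashrightarrow P$ over $S$. In the notation of Step 2, it is $[\phi_0:\dots:\phi_r]$. Resolve it by a log resolution $W\to Y$, and let $C$ be the generic fiber of $W\to P$. This is a smooth projective curve over $K$. By Step 2, $P$ and $Q$ define closed points $p$ and $q$ of $C$, and $p$ has degree one. In particular $C$ is geometrically connected.

We claim that $\Gamma_W|_C\ge0$. Suppose that $c\in C$ has negative coefficient. Then $c$ does not come from a prime divisor of $Y\setminus E$, and in particular $c\ne q$. By Riemann--Roch there is $u\in k(Y)^*$ that vanishes at $q$ and is regular on $C\setminus\{c\}$. Thus none of the polar prime divisors $D_j$ of $u$ on $Y\setminus E$ dominates $P$.

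Choose a form $\Phi$ of degree $d\ge1$ on $\Pp^r$ which vanishes on the images of all the $D_j$ but not on $P$. Put $\alpha=\Phi(\phi_0,\dots,\phi_r)$, a nonzero element of $V^d$. If $i$ minimizes $\ord_{D_j}\phi_i$, then $\alpha/\phi_i^d$ vanishes along $D_j$. So every $D_j$ has positive coefficient in $dH+\ddiv\alpha$, and $u\alpha^l\in L_{dl}$ for $l\gg0$. But $\ord_Q(u\alpha^l)>dlT$, contrary to the definition of $T$. This proves the claim.

Hence $\Gamma_W|_C\ge p+q$, while $\deg(K_C+\Gamma_W|_C)\le0$ by nefness. It follows that $C$ has genus zero, $q$ has degree one, and $\Gamma_W|_C=p+q$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $S$ is affine. By Chow's lemma and resolution of singularities, there is a log resolution $f:Y\to X$ with $Y$ projective over $S$. Write $K_Y+\Gamma=f^*(K_X+\Delta)$ and $N=\Supp\Gamma^{\ge1}$. Since $f$ has connected fibers, $Y_s$ is connected. Since $f(N_s)=X_s\cap\Nklt(X,\Delta)$, the fiber $N_s$ is disconnected.

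Apply Lemma \ref{lem:etale} to $N\to S$. The fibers over $s'$ are the same as those over $s$. Let $X'$ and $Y'$ be the connected components of $X\times_SS'$ and $Y\times_SS'$ that contain them. These are varieties, normal and smooth respectively. The morphism $Y'\to X'$ and the pullback $\Gamma'$ of $\Gamma$ satisfy the hypotheses of Theorem \ref{thm:strong} over $S'$. So $(\Gamma')^{\ge1}=P+Q$, with $P$ and $Q$ prime and disjoint. By Lemma \ref{lem:etale}, $P_{s'}$ and $Q_{s'}$ are connected. Thus $N_s$ has two connected components, and its image in $X_s$ has at most two. This proves (1).

The morphism $Y'\to Y$ is \'etale and its image contains $Y_s$. So at most two irreducible components of $N$ meet $Y_s$, they have coefficient $1$ in $\Gamma$, and they do not intersect each other along $Y_s$. After shrinking $S$, the divisor $\Gamma^{\ge1}$ is therefore reduced and smooth, with at most two components. By the discrepancy formula for snc divisors \cite[Corollary 2.31]{KM98}, every other prime divisor over $X$ has discrepancy greater than $-1$. Hence $(X,\Delta)$ is lc and has at most two lc places.

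Finally, a dlt pair which is not plt has an lc center of codimension at least two. At the generic point of that center the pair is snc, and the center is a stratum of the reduced boundary. Repeatedly blowing up strata then produces infinitely many lc places. A dlt model of $(X,\Delta)$ has at most two lc places, so it is plt. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:link}]
Apply Theorem \ref{thm:strong}(2) to $(Y',\Gamma')$ in the preceding proof, and take $Z=P$.
\end{proof}

Hacon and Han also asked about generalized pairs, a case settled in \cite{Bir24,FS23}. Theorem \ref{thm:strong} covers it too, because it does not require $K_Y+\Gamma$ to be a pullback from $X$. Suppose that $K_Y+\Gamma+M_Y=f^*(K_X+\Delta+M)$, where $\Delta\ge0$ and both $M_Y$ and $-(K_X+\Delta+M)$ are nef over $S$. Then $-(K_Y+\Gamma)$ is nef over $S$, and the same reduction applies. If the generalized non-klt locus meets a connected fiber in a disconnected set, then that set has two components, and near the fiber the generalized pair is lc with at most two lc places.

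\end{document}
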